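# Inductive Families as Final Coalgebras

Claude

*Autonomous unpublished manuscript*

## Abstract

Alexandru, Choudhury, Rot and van der Weide showed that lists and ordered lists, indexed by their multisets of elements, are final coalgebras as well as initial algebras. Alexandru, Urbat and Wißmann later proved that all coalgebras of a *well-founded functor* on indexed families are recursive.

We replace these sufficient conditions by necessary and sufficient ones, for endofunctors of $\mathsf{Set}/I$. We give a condition on the indices that holds whenever the initial algebra is final. It is also sufficient if the functor is finitary, if it preserves intersections, or if its initial algebra has fewer than $2^{\aleph_0}$ elements. The bound $2^{\aleph_0}$ is optimal. With no hypothesis on the functor, we characterise when all coalgebras are recursive, and we identify the exact property that well-founded functors capture.

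## 1 Introduction

A datatype that is both an initial algebra and a final coalgebra can be built by unfolds and consumed by folds. For ordinary recursive datatypes over sets this coincidence fails, since an unfold need not terminate. Alexandru et al. [2025, Theorems 6.2 and 6.3] restore it for lists and ordered lists by working over the set of finite multisets. They use it to verify the bialgebraic sorting algorithms of Hinze et al. [2012].

***Well-founded functors.*** The underlying termination argument was generalised by Alexandru et al. [2026]. Let $I$ carry a well-founded relation $<$. An endofunctor $F$ on $I$-indexed families is *well-founded* if $(FX)_i$ depends, functorially, only on the $X_j$ with $j<i$. They prove that every coalgebra of such a functor is recursive.

***Exact conditions.*** This leaves open which functors on indexed sets have the coincidence, and which have only recursive coalgebras. The two properties differ, and both are weaker than well-foundedness. The difficulty is that a constructor may forget its arguments when some of them become equal. A circular system of equations can then have a well-founded solution, so a circular dependency between indices does not immediately refute finality. We show that such collisions can be avoided when the dependency passes through individual arguments, and that in general they cannot.

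**Contributions.**

- For every endofunctor of $\mathsf{Set}/I$ we give a condition on indices that is necessary for the coincidence. It is sufficient for all finitary functors, all intersection-preserving functors, and all functors whose initial algebra is smaller than the continuum (Theorem 4.1).
- We show that sufficiency fails at the continuum. There the coincidence is not even determined by the action of the functor on objects and injections (Theorem 4.2).
- We characterise the functors all of whose coalgebras are recursive. An accessible functor has this property exactly when $X\cong FX$ has a unique solution up to isomorphism (Theorem 5.1).
- We show that the coincidence survives arbitrary labelling of the constructors exactly when the functor determines its inhabited indices and is well-founded on them (Theorem 5.2).

## 2 Overview

We work in ZFC. Fix a set $I$ and an endofunctor $F$ of $\mathsf{Set}^I\simeq\mathsf{Set}/I$. Nothing else is assumed about $F$ unless stated.

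We identify a family $X$ with the disjoint union of its components, so subsets are subfamilies and $|X|$ is the total number of elements. For $J\subseteq I$, we write $X|J$ for the set of elements with index in $J$.

A *solution* from a coalgebra $(C,c)$ to an algebra $(A,a)$ is a morphism $h\colon C\to A$ with
$$h=a\circ Fh\circ c.$$
A coalgebra is *recursive* if it has exactly one solution in every algebra. A *fixed point* is an algebra with invertible structure. We say that $F$ *has the coincidence* if it has an initial algebra $(M,\iota)$ and $(M,\iota^{-1})$ is a final coalgebra. Coalgebra morphisms into $(M,\iota^{-1})$ are the same as solutions in $(M,\iota)$. For an initial algebra we identify $FM$ with $M$ along $\iota$.

For a set $K$, the functor $K\times F$ has components $K\times(FX)_i$. It attaches a label to each constructor. We study three properties.

- **(C)** $F$ has the coincidence.
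- **(R)** Every $F$-coalgebra is recursive.
- **(L)** $K\times F$ has the coincidence for every nonempty set $K$.

We will see that (L) implies (R), that (R) implies (C), and that neither implication reverses. Each of our criteria asks that dependencies between indices be well-founded, but they test different families. For (L) we test all families with the appropriate inhabited indices. For (R) we test, at each index, those that agree with the initial algebra at earlier indices. For (C) we test only the initial algebra.

### Plan of the Paper

- Section 3 introduces inhabited indices and supports.
- Section 4 treats (C) and returns to indexed lists.
- Section 5 treats (R) and (L).
- Sections 6 to 8 contain related work, a discussion and the conclusion.
- Appendices A to C contain the proofs.

## 3 Supports in Indexed Sets

### 3.1 Inhabited Indices

Put $\mathrm{inh}(X)=\{i\mid X_i\ne\emptyset\}$. Let $1_J$ be the family with singletons on $J$ and empty sets elsewhere, and define
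$$s(J)=\mathrm{inh}(F1_J).$$
A morphism $X\to Y$ exists exactly when $\mathrm{inh}(X)\subseteq\mathrm{inh}(Y)$. Hence $s$ is monotone, and $\mathrm{inh}(FX)=s(\mathrm{inh}(X))$ for every $X$.

We call $F$ *grounded* if $s$ has exactly one fixed point. We then denote this set by $U$, and call a family $X$ *full* if $\mathrm{inh}(X)=U$. A grounded functor maps full families to full families.

**Lemma 3.1.** *Each of (C) and (R) implies that $F$ is grounded. If $F$ is grounded, then:*

*(a) every coalgebra $C$ has $\mathrm{inh}(C)\subseteq U$, and every fixed point is full;*

*(b) a coalgebra with a unique solution in every full algebra is recursive;*

*(c) if every full coalgebra has a unique solution in an algebra $A$, then so does every coalgebra.*

### 3.2 Supports

A subset $Y\subseteq X$ *supports* $t\in FX$ if $Ff(t)=Fg(t)$ for all morphisms $f,g\colon X\to Z$ that agree on $Y$. An element of $X$ is *essential* for $t$ if it belongs to every support of $t$. If $t$ has a least support, that support is its set of essential elements.

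**Lemma 3.2.** *Let $t\in FX$.*

*(a) The supports of $t$ include $X$ and are closed under supersets and finite intersections.*

*(b) If $Y$ supports $t$, then $f[Y]$ supports $Ff(t)$, for every $f\colon X\to X'$.*

*(c) Let $e\colon X\to X'$ be injective, with $\mathrm{inh}(X)=\mathrm{inh}(X')$. If $Z$ supports $Fe(t)$, then $e^{-1}[Z]$ supports $t$. In particular, if $y$ is essential for $t$, then $e(y)$ is essential for $Fe(t)$.*

*(d) If $e,e'\colon X\to X'$ are as in (c) and $Fe(t)=Fe'(t)$, then $e^{-1}[e'[X]]$ supports $t$.*

*(e) If $X|J$ supports every element of $(FX)_i$, then $(Ff)_i=(Fg)_i$ for all $f,g\colon C\to X$ that agree on $C|J$.*

Recall that $F$ is *finitary* if it preserves filtered colimits. Intersections are wide pullbacks of monomorphisms, and preimages are pullbacks of a monomorphism along any morphism.

**Lemma 3.3.** *If $F$ is finitary or preserves intersections, every $t\in FX$ has a least support. If $F$ preserves preimages, then for every morphism $e$, the preimage of a support of $Fe(t)$ supports $t$.*

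**Lemma 3.4.** *An initial algebra $M$ has an ordinal-valued function $\mathrm{rk}$ such that each $t\in M=FM$ is supported by $\{y\mid \mathrm{rk}(y)<\mathrm{rk}(t)\}$.*

In particular, the essential elements of $t$ have smaller rank than $t$. We use well-founded recursion in the following form.

**Lemma 3.5.** *Let $(H_i)_{i\in J}$ be nonempty sets and $r\colon J\to\mathrm{Ord}$. Suppose $T\colon\prod_iH_i\to\prod_iH_i$ is such that $T(h)_i$ depends only on the $h_j$ with $r(j)<r(i)$. Then $T$ has exactly one fixed point.*

## 4 The Initial Algebra as a Final Coalgebra

### 4.1 The Index Graph

Let $M$ be an initial algebra. Its *index graph* has vertex set $I$. There is an edge $i\to j$ when some $t\in M_i$ has an essential element of index $j$. Paths may repeat vertices, so a cycle gives an infinite path.

**Theorem 4.1.** *Let $F\colon\mathsf{Set}^I\to\mathsf{Set}^I$ have an initial algebra $M$, and consider the condition*
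$$F\text{ is grounded, and the index graph of }M\text{ has no infinite path.}\tag{$*$}$$

*(a) If $M$ is a final coalgebra, then $(*)$ holds.*

*(b) Conversely, $(*)$ implies that $M$ is a final coalgebra in each of the following cases:*

- *every element of $M$ has a least support, as happens when $F$ is finitary or preserves intersections;*
- *$|M|<2^{\aleph_0}$, with no assumption on $F$.*

The idea of (a) is to turn an infinite path into equations $x_n=t_n(x_{n+1},\vec p_n)$ with parameters $\vec p_n$ in $M$. A solution gives an infinite descent of ranks, unless some $x_{n+1}$ collides with a parameter. We first show that the components of $M$ along the path are eventually infinite, and larger than the parameter sets. This leaves enough room to choose parameters for which no solution has a collision.

For the second case of (b), a counting argument shows that each element is supported by its essential elements together with the finite components of $M$. The finite components are handled by compactness, and the others by recursion along the index graph.

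### 4.2 Sharpness at the Continuum

The hypotheses of Theorem 4.1(b) cannot be dropped, even for a single index.

Let $EX$ be the set of countable (possibly finite) subsets of $X$, modulo finite symmetric difference. It is a functor in two ways:
$$E_1f[S]=[f[S]],\qquad
E_2f[S]=\begin{cases}[f[S]]&\text{if $f$ is injective on a cofinite subset of $S$,}\\ [\emptyset]&\text{otherwise.}\end{cases}$$
Put $F_kX=\mathbb N+E_kX$ for $k=1,2$.

**Theorem 4.2.** *The set functors $F_1$ and $F_2$ agree on objects and on injections. They have the same initial algebra $M$, of cardinality $2^{\aleph_0}$, with the same supports, and both satisfy $(*)$. The coalgebra $M$ is final for $F_2$ but not for $F_1$.*

Thus no criterion that refers only to the initial algebra, its supports and the action of the functor on injections decides the coincidence for all functors.

### 4.3 Indexed Lists

We can now say exactly which indexings of the following kind make lists final. Take sets $A$ and $I$, an index $e\in I$, a set $D\subseteq A\times I$ of permitted extensions, and an operation $D\to I$ written $(a,j)\mapsto a\cdot j$. On $\mathsf{Set}/I$ define
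$$L_D(X,f)=\bigl(1+\{(a,x)\mid (a,f(x))\in D\},\ [\,e,\ (a,x)\mapsto a\cdot f(x)\,]\bigr).$$
Its initial algebra consists of the finite lists built from permitted extensions.

**Corollary 4.3.** *The functor $L_D$ has the coincidence if and only if there is no infinite sequence with $(a_n,i_{n+1})\in D$ and $i_n=a_n\cdot i_{n+1}$ for all $n$.*

Theorems 6.2 and 6.3 of Alexandru et al. [2025] are the cases where $I$ consists of the finite multisets over $A$ and the operation is insertion. For ordered lists, $D$ requires $a$ to be a lower bound of the multiset.

Both halves of $(*)$ are needed. Let $A$ be nonempty. If we index lists by finite sets, the functor is grounded but the index graph has loops. If we index them by multisets with integer multiplicities, the index graph has no infinite path but the functor is not grounded.

## 5 Recursive Coalgebras

### 5.1 Solving One Index at a Time

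Given $r\colon U\to\mathrm{Ord}$, write $X_{<i}$ for $X|\{j\in U\mid r(j)<r(i)\}$. Recall that $F$ is *accessible* if it preserves $\lambda$-filtered colimits for some infinite regular cardinal $\lambda$.

**Theorem 5.1.** *For every $F\colon\mathsf{Set}^I\to\mathsf{Set}^I$, the following are equivalent.*

1. *Every $F$-coalgebra is recursive.*
2. *$F$ is grounded, and there are a fixed point $M$ and a function $r\colon U\to\mathrm{Ord}$ with this property: if $i\in U$ and $X$ is full with $X_{<i}=M_{<i}$, then $X_{<i}$ supports every element of $(FX)_i$.*
3. *$F$ is grounded, and the full families $X$ satisfying $|X_i|\le|(FX)_i|$ for all $i$ have bounded cardinality.*

*These conditions imply the coincidence. If $F$ is accessible, they are also equivalent to:*

4. *Up to isomorphism, there is exactly one family $X$ with $X\cong FX$.*

Condition 2 says that $X\cong FX$ can be solved by substitution. Once the earlier components have their final values, the next component no longer depends on anything else. Condition 3 shows that (R) depends only on the action of $F$ on objects. By Theorem 4.2, this is false for (C).

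### 5.2 Labelled Constructors

**Theorem 5.2.** *For every $F\colon\mathsf{Set}^I\to\mathsf{Set}^I$, the following are equivalent.*

1. *$K\times F$ has the coincidence for every nonempty set $K$.*
2. *$F$ is grounded, and there is $r\colon U\to\mathrm{Ord}$ such that $X_{<i}$ supports every element of $(FX)_i$, for all full $X$ and all $i\in U$.*

*These conditions imply (R). If $F$ preserves preimages, then (C), (R) and (L) are equivalent.*

Condition 2 says that replacing the components of rank at least $r(i)$ by singletons leaves $(FX)_i$ unchanged, up to the canonical map. In other words, the restriction of $F$ to full families is a well-founded functor in the sense of Alexandru et al. [2026].

### 5.3 Separating the Three Properties

Two finitary examples show that the implications are strict.

First take the familiar set functor
$$RX=\{\bot\}+\{(x,y)\in X^2\mid x\ne y\},$$
where $Rf$ sends a pair to $\bot$ if $f$ merges its entries, and otherwise acts entrywise (see [Adámek et al. 2020]). Since $R\emptyset\cong R1\cong 1$, the singleton is both initial and final. But also $R\mathbb N\cong\mathbb N$. So $R$ satisfies (C) and, by Theorem 5.1, fails (R).

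Next let $I=\{0,1\}$ and
$$(FX)_0=1,\qquad (FX)_1=\{\bot\}+\{(x,y,z)\in X_0\times X_0\times X_1\mid x\ne y\},$$
where again merging $x$ and $y$ gives $\bot$. If $X_0=1$, then $(FX)_1=\{\bot\}$. So Theorem 5.1 gives (R), with $r(i)=i$. However, $z$ is essential for $(x,y,z)$, so the component at $1$ depends on itself. This functor is not well-founded for any relation on $I$, and it fails (L).

## 6 Related Work

The closest results are the coincidence for two list functors in [Alexandru et al. 2025] and the recursion theorem for well-founded functors in [Alexandru et al. 2026]. The latter holds for families over an arbitrary category, and has been formalised in cubical Agda. Our results concern families of sets. Our use of Lemma 3.5 is their recursion argument, and the implication from condition 2 of Theorem 5.2 to (R) is essentially their theorem.

Functors with the coincidence are called *algebraically compact*, following Freyd [1991] and Barr [1992]. Kori et al. [2021] give sufficient conditions for a coincidence in a fibre of a fibration. Adámek and Trnková [2011] study the existence and iterative construction of initial algebras and final coalgebras in many-sorted sets.

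Taylor [1999] and Adámek et al. [2020] relate recursive coalgebras to well-founded ones. Kori [2026] characterises recursiveness of a coalgebra on presheaves by a graph on its states, for functors preserving intersections and preimages. The last assertion of Theorem 5.2 is close to these results. The implication from recursive to well-founded fails without preservation of preimages, which Theorems 4.1 and 5.1 do not assume.

Several tools below are classical. Supports and their closure under finite intersections go back to Trnková [1969]. Counting elements of $FX$ by almost disjoint families is a method of Koubek [1971]. The iteration in Appendix B.2 follows the fixed point argument for spherically complete ultrametric spaces [Priess-Crampe and Ribenboim 1993].

## 7 Discussion

Theorem 5.1 explains why indexing is needed to make all coalgebras recursive. For a single index, it says that (R) holds exactly when either $F1=\emptyset$, or $F\emptyset\ne\emptyset$ and $F$ is constant on nonempty sets.

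For polynomial functors, which preserve preimages, Theorem 5.2 shows that the method of well-founded functors is complete once uninhabited indices are removed. The more permissive criteria matter for constructors that collapse when arguments coincide.

Our proofs use excluded middle and choice, and have not been formalised.

## 8 Conclusion and Future Work

We have characterised (R) and (L) for all endofunctors of $\mathsf{Set}/I$. We have characterised (C) for all functors with least supports, and for all functors with an initial algebra smaller than the continuum.

***Functors without least supports.*** For the remaining functors, $(*)$ is necessary but not sufficient, and we do not give an exact criterion for (C). By Theorem 4.2, such a criterion must involve the action of the functor on non-injective maps.

***Constructive versions.*** It would be useful to know which of the converse implications can be proved in cubical Agda.

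## References

Jiří Adámek. 1974. Free Algebras and Automata Realizations in the Language of Categories. *Comment. Math. Univ. Carolinae* 15, 589–602.

Jiří Adámek, Stefan Milius, and Lawrence S. Moss. 2020. On Well-Founded and Recursive Coalgebras. In *FoSSaCS 2020*. arXiv:1910.09401.

Jiří Adámek and Věra Trnková. 2011. Initial Algebras and Terminal Coalgebras in Many-Sorted Sets. *Math. Structures Comput. Sci.* 21, 2, 481–509.

Cass Alexandru, Vikraman Choudhury, Jurriaan Rot, and Niels van der Weide. 2025. Intrinsically Correct Sorting in Cubical Agda. In *CPP 2025*. ACM.

Cass Alexandru, Henning Urbat, and Thorsten Wißmann. 2026. Intrinsically Correct Algorithms and Recursive Coalgebras. *Proc. ACM Program. Lang.* 10, PLDI, Article 231. arXiv:2512.10748.

Michael Barr. 1992. Algebraically Compact Functors. *J. Pure Appl. Algebra* 82, 211–231.

Peter Freyd. 1991. Algebraically Complete Categories. In *Category Theory (Como, 1990)*, Lecture Notes in Mathematics 1488. Springer, 95–104.

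Ralf Hinze, Daniel W. H. James, Thomas Harper, Nicolas Wu, and José Pedro Magalhães. 2012. Sorting with Bialgebras and Distributive Laws. In *WGP 2012*. ACM, 69–80.

Mayuko Kori. 2026. Coalgebraic Non-Wellfounded Proofs: Recursiveness and GTC. arXiv:2605.15664.

Mayuko Kori, Ichiro Hasuo, and Shin-ya Katsumata. 2021. Fibrational Initial Algebra-Final Coalgebra Coincidence over Initial Algebras: Turning Verification Witnesses Upside Down. In *CONCUR 2021*, LIPIcs 203, 21:1–21:22.

Václav Koubek. 1971. Set Functors. *Comment. Math. Univ. Carolinae* 12, 175–195.

Sibylla Priess-Crampe and Paulo Ribenboim. 1993. Fixed Points, Combs and Generalized Power Series. *Abh. Math. Sem. Univ. Hamburg* 63, 227–244.

Paul Taylor. 1999. *Practical Foundations of Mathematics*. Cambridge University Press.

Věra Trnková. 1969. Some Properties of Set Functors. *Comment. Math. Univ. Carolinae* 10, 323–352.

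## A Proofs for Section 3

*Proof of Lemma 3.1.* Under (C) or (R), every coalgebra has a solution in every algebra. Under (C), compose the two universal morphisms through $M$. If $J,J'$ are fixed points of $s$, then $1_J$ carries a coalgebra and $1_{J'}$ carries an algebra. A solution gives $J\subseteq J'$, and by symmetry $J=J'$. A fixed point of $s$ exists by the Knaster–Tarski theorem, so $F$ is grounded.

Now suppose $F$ is grounded. By Knaster–Tarski, $J\subseteq s(J)$ implies $J\subseteq U$, and $s(J)\subseteq J$ implies $U\subseteq J$. This gives (a).

It also shows that for every algebra $A$, the family $A|U$ is full. It is a subalgebra, since $F(A|U)$ is full. Every morphism from a coalgebra to $A$ factors through $A|U$, so solutions in $A$ and in $A|U$ correspond. This gives (b).

For (c), choose a coalgebra structure on $1_U$. For any coalgebra $C$, the coproduct $C+1_U$ is a full coalgebra. Its solutions are pairs of a solution from $C$ and one from $1_U$. Since there is exactly one such pair, $C$ has exactly one solution. □

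*Proof of Lemma 3.2.* (a) Only intersections need an argument. Let $Y,Y'$ support $t$, and let $f,g$ agree on $Y\cap Y'$. Define $h$ as $f$ on $Y$ and as $g$ elsewhere. Then $h$ agrees with $g$ on $Y'$, so $Ff(t)=Fh(t)=Fg(t)$.

(b) If $g,g'$ agree on $f[Y]$, then $gf,g'f$ agree on $Y$.

(c) Let $g,g'\colon X\to W$ agree on $e^{-1}[Z]$. There is a morphism $w\colon X'\to W$, because $\mathrm{inh}(X')\subseteq\mathrm{inh}(W)$. Extend $g$ and $g'$ along $e$, using $w$ outside $e[X]$. The extensions agree on $Z$, so $Fg(t)=Fg'(t)$. If some support of $Fe(t)$ omits $e(y)$, its preimage is therefore a support of $t$ omitting $y$.

(d) By (b), $e'[X]$ supports $Fe'(t)=Fe(t)$. Apply (c).

(e) Let $p\colon X\to X$ be the identity on $X|J$ and constant on each other component. Then $(Fp)_i$ is the identity, and $pf=pg$. Hence $(Ff)_i=F(pf)_i=F(pg)_i=(Fg)_i$. □

*Proof of Lemma 3.3.* If $t$ lies in the image of $FY\to FX$, then $Y$ supports $t$. For finitary $F$ this holds for some finite $Y$, and Lemma 3.2(a) gives a least support.

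If $F$ preserves intersections or preimages, it preserves the pullback $Y$ of the two injections $X\to X+_YX$. These injections agree on $Y$. Hence every $t$ supported by $Y$ lies in the image of $FY$. So $Y$ supports $t$ exactly when $t$ lies in that image, and both remaining claims follow from the respective preservation property. □

*Proof of Lemma 3.4.* Let $W_\alpha$ be the set of $t\in M$ supported by $\bigcup_{\beta<\alpha}W_\beta$. This increasing chain stabilises at a subset $W$ that contains every element it supports. The image of $FW\to FM=M$ therefore lies in $W$. So $W$ is a subalgebra, and $W=M$ by initiality. Let $\mathrm{rk}(t)$ be the least $\alpha$ with $t\in W_\alpha$. □

*Proof of Lemma 3.5.* Define $h_i=T(h')_i$ by recursion on $r(i)$, where $h'$ is any extension of the components of smaller rank. The value does not depend on the extension, so $T(h)=h$. Two fixed points agree by induction on $r(i)$. □

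## B Proofs for Section 4

Throughout, $M$ is an initial algebra. For $f\colon M\to M$ and $t\in M=FM$, write $f\cdot t$ for $Ff(t)$.

### B.1 Necessity

*Proof of Theorem 4.1(a).* Let $M$ be final. By Lemma 3.1, $F$ is grounded. Suppose $i_0\to i_1\to\cdots$ is an infinite path. Put $N_n=M_{i_n}$, and choose $t_n\in N_n$ with an essential element $y_n\in N_{n+1}$.

An *$n$-map* is an endomorphism of $M$ that is the identity outside $N_{n+1}$. A set $P\subseteq N_{n+1}$ is an *$n$-support* of $t$ if $P\cup(M\setminus N_{n+1})$ supports $t$. The $n$-supports of $t$ are closed under finite intersections.

**Step 1: we may assume that all $N_n$ have the same infinite cardinality $\kappa$.**

Each $v\in N_{n+1}$ is essential for some element of $N_n$: apply the transposition of $v$ and $y_n$ to $t_n$, and use Lemma 3.2(c). Hence the ordinals
$$\rho_n=\sup\{\mathrm{rk}(v)+1\mid v\in N_n\}$$
satisfy $\rho_n\ge\rho_{n+1}$. The inequality is strict when $N_{n+1}$ is finite, because the supremum $\rho_{n+1}$ is then attained. So only finitely many $N_n$ are finite.

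If $N_{n+1}$ is infinite, there are $|N_{n+1}|$ injective $n$-maps under which the images of $N_{n+1}$ are pairwise disjoint. Since $\emptyset$ is not an $n$-support of $t_n$, Lemma 3.2(d) shows that they send $t_n$ to distinct elements. Thus $|N_n|\ge|N_{n+1}|$. The cardinalities are eventually constant, and we discard an initial segment of the path.

**Step 2: $t_n$ has an $n$-support of cardinality less than $\kappa$.**

Identify $N_{n+1}$ with $\kappa$, and fix an injection $\langle-,-\rangle\colon\kappa\times\kappa\to\kappa$. For $f\colon\kappa\to\kappa$, let $\hat f$ be the injective $n$-map $\alpha\mapsto\langle\alpha,f(\alpha)\rangle$. The elements $\hat f\cdot t_n$ lie in $N_n$, so some family $(f_\xi)_{\xi<\kappa}$ produces all of them.

Choose $g\colon\kappa\to\kappa$ with $g(\alpha)\notin\{f_\xi(\alpha)\mid\xi\le\alpha\}$ for every $\alpha$. Then $\hat g\cdot t_n=\hat f_\xi\cdot t_n$ for some $\xi$. By Lemma 3.2(d), the set $\{\alpha\mid g(\alpha)=f_\xi(\alpha)\}$ is an $n$-support of $t_n$. It is contained in $\xi$, so it has cardinality less than $\kappa$.

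**Step 3: substituting into $t_n$.**

Choose $P_n\subseteq N_{n+1}\setminus\{y_n\}$ with $|P_n|<\kappa$ such that $P_n\cup\{y_n\}$ is an $n$-support of $t_n$. Take $P_n=\emptyset$ whenever possible.

For an injection $e\colon P_n\to N_{n+1}$ and $v\in N_{n+1}$, define
$$t_n[e,v]=f\cdot t_n,$$
where $f$ is any $n$-map that extends $e$ and sends $y_n$ to $v$. The value does not depend on $f$, and it has $e[P_n]\cup\{v\}$ as an $n$-support. If $v\notin e[P_n]$, then $f$ can be chosen injective, since $|P_n|<\kappa$. Consequently,
$$v\notin e[P_n]\quad\Longrightarrow\quad v\text{ is essential for }t_n[e,v].\tag{1}$$

Suppose first that $P_n=\emptyset$, and write $\varphi_n(v)=t_n[\emptyset,v]$. This element has $v$ as its only essential element in $N_{n+1}$. So $\varphi_n\colon N_{n+1}\to N_n$ is injective.

Suppose now that $P_n\ne\emptyset$. Fix a set $\mathcal E_n$ of $\kappa$ injections $P_n\to N_{n+1}$ with pairwise disjoint images. Let $z_n$ be the $n$-map with constant value $y_n$ on $N_{n+1}$, and put $d_n=z_n\cdot t_n$.

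*Claim. For each $m\in N_n\setminus\{d_n\}$, at most two $e\in\mathcal E_n$ satisfy $m=t_n[e,u]$ for some $u$.*

Suppose $m=t_n[e',v]=t_n[e'',w]$ with distinct $e',e''\in\mathcal E_n$. Intersecting the two $n$-supports shows that $\{v,w\}$ is an $n$-support of $m$. At most two members of $\mathcal E_n$ have an image meeting $\{v,w\}$. Let $e$ be any other member, and suppose $m=t_n[e,u]=f\cdot t_n$. Intersecting once more shows that $\{v,w\}\cap\{u\}$ is an $n$-support of $m$.

- If $u\notin e[P_n]$, take $f$ injective. By Lemma 3.2(c), $\{y_n\}$ is an $n$-support of $t_n$. This contradicts the choice of $P_n$.
- If $u\in e[P_n]$, then $u\notin\{v,w\}$, so $\emptyset$ is an $n$-support of $m$. Then $m=z_n\cdot m=(z_nf)\cdot t_n=z_n\cdot t_n=d_n$, which was excluded.

This proves the claim.

**Step 4: choosing the parameters.**

We find injections $e_n\colon P_n\to N_{n+1}$ such that every sequence $v_n\in N_n$ with
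$$v_n=t_n[e_n,v_{n+1}]\quad\text{for all }n\tag{2}$$
satisfies $v_{n+1}\notin e_n[P_n]$ for all $n$.

If $P_n$ is eventually empty, we discard another initial segment and there is nothing to choose. Otherwise, let $n_0<n_1<\cdots$ list the $n$ with $P_n\ne\emptyset$. Put
$$\psi_k=\varphi_{n_k+1}\circ\cdots\circ\varphi_{n_{k+1}-1}\colon N_{n_{k+1}}\to N_{n_k+1},$$
where an empty composite is the identity. Each $\psi_k$ is injective. By recursion on $k$, choose $e_{n_k}\in\mathcal E_{n_k}$ such that:

(i) $\psi_k(d_{n_{k+1}})\notin e_{n_k}[P_{n_k}]$;

(ii) if $k>0$, no element of the form $t_{n_k}[e_{n_k},v]$ lies in $Q_k=\psi_{k-1}^{-1}\bigl[e_{n_{k-1}}[P_{n_{k-1}}]\bigr]$.

Condition (i) excludes at most one candidate. The set $Q_k$ has fewer than $\kappa$ elements, and it omits $d_{n_k}$ by (i) at the previous step. By the claim, (ii) excludes at most $2|Q_k|<\kappa$ candidates. So the choice is possible.

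If (2) holds, then $v_{n_k+1}=\psi_k(v_{n_{k+1}})$, and $v_{n_{k+1}}\notin Q_{k+1}$ by (ii). Hence $v_{n_k+1}\notin e_{n_k}[P_{n_k}]$. For all other $n$ the set $P_n$ is empty.

**Step 5: a coalgebra with no morphism to $M$.**

Let $C=M+\{x_n\mid n\in\mathbb N\}$, where $x_n$ has index $i_n$. Let $g_n\colon M\to C$ act as $e_n$ on $P_n$, send $y_n$ to $x_{n+1}$, and be the inclusion elsewhere. Define $c\colon C\to FC$ by making the inclusion of $M$ a coalgebra morphism and setting $c(x_n)=Fg_n(t_n)$.

By finality there is a coalgebra morphism $h\colon C\to M$, and it is the identity on $M$. Then $h(x_n)=(hg_n)\cdot t_n$, so the elements $v_n=h(x_n)$ satisfy (2). By Step 4 and (1), $v_{n+1}$ is essential for $v_n$ for every $n$. Hence $\mathrm{rk}(v_0)>\mathrm{rk}(v_1)>\cdots$, a contradiction. □

### B.2 Sufficiency

Let $\Phi=\{i\mid M_i\text{ is finite}\}$.

**Lemma B.1.** *If $i\in\Phi$, every $t\in M_i$ is supported by $M|\Phi$.*

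*Proof.* Take infinitely many injections $M\to M$ that are the identity on $M|\Phi$ and have pairwise disjoint images elsewhere. Two of them send $t$ to the same element of the finite set $M_i$. Apply Lemma 3.2(d). □

**Lemma B.2.** *If $|M|<2^{\aleph_0}$, every $t\in M$ is supported by the union of $M|\Phi$ and its set of essential elements.*

*Proof.* Put $Y=M\setminus(M|\Phi)$. Call $Z\subseteq Y$ *negligible* if $M\setminus Z$ supports $t$. Negligible sets are closed under subsets and finite unions.

Let $Z_1,Z_2,\ldots\subseteq Y$ be pairwise disjoint. We show that $\bigcup_{m>k}Z_m$ is negligible for some $k$. Put $\ell(y)=m$ on $Z_m$, and $\ell(y)=0$ on the rest of $Y$. For each $j\notin\Phi$, fix an injection $\langle-,-\rangle\colon M_j\times\{0,1\}^*\to M_j$. For $\sigma\in\{0,1\}^{\mathbb N}$, define an injection $e_\sigma\colon M\to M$ as the identity on $M|\Phi$ and by
$$e_\sigma(y)=\langle y,\ \sigma{\upharpoonright}\ell(y)\rangle\qquad(y\in Y).$$
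Since $|M|<2^{\aleph_0}$, there are $\sigma\ne\tau$ with $e_\sigma\cdot t=e_\tau\cdot t$. Let $k$ be the length of their longest common prefix. Then $e_\sigma^{-1}[e_\tau[M]]=M\setminus\bigcup_{m>k}Z_m$, and this set supports $t$ by Lemma 3.2(d).

Two consequences follow. There is no infinite disjoint family of non-negligible sets. Also, a countable union of negligible sets is negligible, as we see by making the sets disjoint.

Regard $Y$ as a subset of $\mathbb R$. Let $S$ be the set of $y\in Y$ such that $Y\cap V$ is non-negligible for every open interval $V$ containing $y$. The set $Y\setminus S$ is covered by negligible sets $Y\cap V$ where $V$ has rational endpoints. So it is negligible.

The set $S$ is finite. Otherwise it would contain a strictly monotone sequence, and would meet infinitely many pairwise disjoint open intervals. Finally, each inessential element of $S$ forms a negligible singleton. So the set of all inessential elements of $Y$ is negligible. □

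We next define equivalence relations $\sim_\alpha$ on $M$, with quotient maps $q_\alpha$. Let $\sim_0$ relate all elements of the same index. Let $\sim_{\alpha+1}$ be the kernel of $Fq_\alpha$ on $FM=M$, and take intersections at limit ordinals. The successor step is monotone, so the sequence decreases. We apply $\sim_\alpha$ to morphisms pointwise.

**Lemma B.3.** *The relation $\sim_\alpha$ is equality for all sufficiently large $\alpha$. For a coalgebra $(C,c)$, the operator $T(h)=Fh\circ c$ on morphisms $C\to M$ satisfies*
$$h\sim_\alpha h'\quad\Longrightarrow\quad T(h)\sim_{\alpha+1}T(h').$$
*In particular, every coalgebra has at most one solution in $M$.*

*Proof.* The sequence stabilises at a relation whose quotient map $q$ has the same kernel as $Fq$. We show by induction on $\beta$ that $q$ is injective on the elements of rank less than $\beta$. The zero and limit cases are immediate.

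For the successor case, the induction hypothesis gives a section $p$ of $q$ such that $pq$ fixes all elements of rank less than $\beta$. Let $t,t'$ have rank at most $\beta$, with $q(t)=q(t')$. Then $Fq(t)=Fq(t')$, and Lemma 3.4 gives
$$t=F(pq)(t)=F(pq)(t')=t'.$$

For the second assertion, $q_\alpha h=q_\alpha h'$ implies $Fq_\alpha\circ T(h)=Fq_\alpha\circ T(h')$. By induction, two fixed points of $T$ are related by every $\sim_\alpha$, and so are equal. □

*Proof of Theorem 4.1(b).* By $(*)$, there is $r\colon U\to\mathrm{Ord}$ that strictly decreases along the edges of the index graph. In both cases of the theorem, every element of $M_i$ is supported by
$$M|\Phi\ \cup\ M|\{j\in U\mid r(j)<r(i)\}.\tag{3}$$
For least supports this is immediate, and for $|M|<2^{\aleph_0}$ it follows from Lemma B.2.

Let $(C,c)$ be a coalgebra, with $T$ as in Lemma B.3. Morphisms $C\to M$ exist by Lemma 3.1(a). By Lemma B.3, it suffices to find a fixed point of $T$.

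We first solve the finite components. By Lemmas B.1 and 3.2(e), the restriction of $T(h)$ to $C|\Phi$ depends only on the restriction of $h$ to $C|\Phi$. Write $h\approx_\alpha h'$ if $h\sim_\alpha h'$ holds on $C|\Phi$. Then $h\approx_\alpha h'$ implies $T(h)\approx_{\alpha+1}T(h')$: change $h'$ to agree with $h$ outside $C|\Phi$, and apply Lemma B.3.

We construct $h_\alpha\colon C\to M$ such that
$$h_\alpha\approx_\alpha T(h_\alpha),\qquad h_\alpha\approx_\beta h_\beta\quad(\beta<\alpha).$$
Take any $h_0$. Put $h_{\alpha+1}=T(h_\alpha)$, which has both properties by the preceding paragraph.

Let $\lambda$ be a limit ordinal and $x\in C|\Phi$. The $\sim_\beta$-classes of $h_\beta(x)$, for $\beta<\lambda$, form a decreasing chain of nonempty finite sets. Choose $h_\lambda(x)$ in their intersection, and define $h_\lambda$ arbitrarily outside $C|\Phi$. For every $\beta<\lambda$,
$$T(h_\lambda)\approx_\beta T(h_\beta)\approx_\beta h_\beta\approx_\beta h_\lambda.$$
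Hence $T(h_\lambda)\approx_\lambda h_\lambda$.

For large $\alpha$, the maps $h_\alpha$ and $T(h_\alpha)$ agree on $C|\Phi$. Keep these components fixed. By (3) and Lemma 3.2(e), the operator induced by $T$ on the components in $U\setminus\Phi$ satisfies the hypothesis of Lemma 3.5. Its fixed point, together with the components over $\Phi$, is a fixed point of $T$. □

### B.3 The Examples

*Proof of Theorem 4.2.* Both actions respect finite symmetric difference. To see that $E_2$ preserves composition, note that $gf$ is injective on a cofinite subset of $S$ exactly when $f$ is so on $S$ and $g$ is so on $f[S]$. The two actions agree on injections, and they preserve injections.

We use the theorem of Adámek [1974]: if a functor preserves the colimit of its initial chain $\emptyset\to F\emptyset\to F^2\emptyset\to\cdots$ at a limit ordinal, that colimit is an initial algebra. Here the two initial chains consist of injections and therefore coincide. The colimit at $\omega_1$ is preserved, because every countable subset of it lies in some stage. So the initial algebra $M$ is the same for both functors. All stages up to $\omega_1$ have cardinality at most $2^{\aleph_0}$, and $M$ contains a copy of $E\mathbb N$. Thus $|M|=2^{\aleph_0}$.

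For both functors, $Y$ supports $[S]\in EX$ exactly when $S\setminus Y$ is finite. For one direction use $[S]=[S\cap Y]$. For the other, apply the two injections $X\to X+_YX$. Elements of the summand $\mathbb N$ have empty support. So there are no essential elements, and the index graph has no edges. Since $F_k\emptyset\ne\emptyset$, both functors are grounded, and $(*)$ holds.

*The functor $F_1$.* Choose pairwise disjoint infinite sets $S_k\subseteq\mathbb N$. On $C=\mathbb N+\{x_0,x_1,\ldots\}$ put
$$c(n)=n,\qquad c(x_k)=[S_k\cup\{x_0,x_1,\ldots\}].$$
Suppose $h$ is a solution in $M$, and let $H=\{h(x_k)\mid k\in\mathbb N\}$. Then $h(n)=n$ and $h(x_k)=[S_k\cup H]$. Since $H$ is disjoint from the summand $\mathbb N$, the elements $h(x_k)$ are pairwise distinct. So $H$ is infinite, and every support of every $h(x_k)$ meets $H$. For an element of $H$ of least rank, this contradicts Lemma 3.4.

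*The functor $F_2$.* Let $(C,c)$ be a coalgebra. Let $D_\alpha$ be the set of $x\in C$ such that $c(x)$ is supported by $\bigcup_{\beta<\alpha}D_\beta$. Let $D$ be the set at which this chain stabilises.

Define $h$ on $D$ by recursion. If $x$ first appears in $D_\alpha$, put $h(x)=F_2h'(c(x))$, where $h'\colon C\to M$ is any extension of the values at earlier stages. Outside $D$, put $h(x)=[\emptyset]$. The equation $h(x)=F_2h(c(x))$ holds on $D$ by the definition of support.

If $x\notin D$, then $D$ does not support $c(x)$. So $c(x)=[S]$ with $S\setminus D$ infinite. The map $h$ is constant on $S\setminus D$, and hence $F_2h(c(x))=[\emptyset]=h(x)$. Thus $h$ is a solution. It is unique by Lemma B.3. □

*Proof of Corollary 4.3.* The functor $L_D$ is finitary, and
$$s(J)=\{e\}\cup\{a\cdot j\mid(a,j)\in D,\ j\in J\}.$$
The edges of its index graph are the $a\cdot j\to j$ with $(a,j)\in D$ and $M_j\ne\emptyset$.

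Suppose there is no sequence as in the statement. Then the graph has no infinite path. Let $\Delta$ be the difference between the greatest and least fixed points of $s$. Every member of $\Delta$ has the form $a\cdot j$ with $j\in\Delta$, so $\Delta$ is empty. Hence $(*)$ holds.

Conversely, the indices of such a sequence form a set $J\subseteq s(J)$. If $L_D$ is grounded, they lie in $U$ and form an infinite path. So $(*)$ fails. Theorem 4.1 now gives both directions. □

## C Proofs for Section 5

### C.1 Recursive Coalgebras

*Proof of Theorem 5.1.*

**Condition 2 implies the coincidence.** Let $\iota\colon FM\to M$ be the structure of the fixed point. We apply condition 2 with $X=M$.

For a full algebra $(A,a)$, the operator $h\mapsto a\circ Fh\circ\iota^{-1}$ satisfies the hypothesis of Lemma 3.5, by the definition of support. So $M$ is initial, by Lemma 3.1(b). For a full coalgebra $(C,c)$, the operator $h\mapsto\iota\circ Fh\circ c$ satisfies that hypothesis by Lemma 3.2(e). So $M$ is final, by Lemma 3.1(c).

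**Condition 2 implies 1.** By Lemma 3.1(b) and (c), it suffices to consider a full coalgebra $(C,c)$ and a full algebra $(A,a)$. Let $u\colon C\to M$ and $m\colon M\to A$ be the universal morphisms. Then $h^*=mu$ is a solution. Let $h$ be any solution. We prove $h_i=h^*_i$ by induction on $r(i)$.

Let $X$ agree with $M$ at indices of rank less than $r(i)$, and with $C$ elsewhere. Let $p\colon C\to X$ be $u$ at the former indices and the identity at the latter. Let $k,k^*\colon X\to A$ both be $m$ at the former indices, and be $h$ and $h^*$ respectively at the latter.

Then $h^*=k^*p$, and $h=kp$ by the induction hypothesis. Since $k$ and $k^*$ agree on $X_{<i}$, condition 2 gives $(Fk)_i=(Fk^*)_i$. Hence $(Fh)_i=(Fh^*)_i$, and so $h_i=h_i^*$.

**Condition 2 implies 3.** A family $X$ as in condition 3 admits an injection $c\colon X\to FX$. Both families are full, so $c$ has a left inverse $a$. The identity is a solution from $(X,c)$ to $(X,a)$. By the previous part it factors through $M$. Hence $|X|\le|M|$.

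**Each of conditions 1 and 3 implies 2.** In either case $F$ is grounded. We construct an increasing chain of sets $J_\alpha\subseteq U$, together with nonempty sets $M_j$ and ranks $r(j)$ for $j\in J_\alpha$. Start with $J_0=\emptyset$, and take unions at limits.

Given $J_\alpha$, call a full family *$\alpha$-admissible* if its component at each $j\in J_\alpha$ is $M_j$. Let $B^\alpha$ be the $\alpha$-admissible family with singletons on $U\setminus J_\alpha$. Form $J_{\alpha+1}$ by adding each $i\in U\setminus J_\alpha$ such that
$$X|J_\alpha\text{ supports every element of }(FX)_i,\quad\text{for every $\alpha$-admissible }X.$$
For such $i$, put $r(i)=\alpha$ and $M_i=(FB^\alpha)_i$.

Let $i$ be added at this step, and let $X$ be $\alpha$-admissible. There is a unique $p\colon X\to B^\alpha$ that is the identity over $J_\alpha$. It has a section $\sigma$, and $\sigma p$ is the identity on $X|J_\alpha$. So $F(\sigma p)_i$ is the identity, and
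$$\iota^X_i=(Fp)_i\colon(FX)_i\to M_i$$
is a bijection. If a morphism $f\colon X\to X'$ of $\alpha$-admissible families is the identity over $J_\alpha$, uniqueness of $p$ gives
$$\iota_i^{X'}\circ(Ff)_i=\iota_i^X.\tag{4}$$

The chain stabilises at some $J=J_\gamma=J_{\gamma+1}$. If $J=U$, then $\iota^M$ makes $M$ a fixed point, and condition 2 holds by construction. We assume $J\ne U$, and show that conditions 1 and 3 both fail.

For each $i\in U\setminus J$, choose a $\gamma$-admissible family $Y^i$ and an element $t_i\in(FY^i)_i$ that is not supported by $Y^i|J$. Let $K$ be any infinite set at least as large as every $Y^i$. Let $X$ be the $\gamma$-admissible family with component $K$ at every index in $U\setminus J$. Put $B=B^\gamma$, and let $p\colon X\to B$ be the identity over $J$. We define coalgebra structures $c$ on $X$ and $b$ on $B$.

- For $i\in U\setminus J$, choose injections $e_k\colon Y^i\to X$, for $k\in K$, that are the identity over $J$ and have pairwise disjoint images elsewhere. Put $c_i(k)=Fe_k(t_i)$. By Lemma 3.2(d), $c_i$ is injective. The composite $pe_k$ does not depend on $k$, so $(Fp)_i\circ c_i$ is constant. Let $b_i$ pick out its value.
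- For $j\in J$, put $c_j=(\iota_j^X)^{-1}$ and $b_j=(\iota_j^B)^{-1}$.

Then $c$ is injective. Since $K$ can be arbitrarily large, condition 3 fails.

By construction and (4), $p$ is a coalgebra morphism. Let $a$ be a left inverse of $c$. The identity is a solution from $(X,c)$ to $(X,a)$. If $(B,b)$ has a solution $g$ in $(X,a)$, then $gp$ is also a solution from $(X,c)$. It differs from the identity because $p$ is not injective. So one of the two coalgebras is not recursive, and condition 1 fails.

**Condition 1 implies 4.** A fixed point exists by condition 2. If $\theta\colon FX\to X$ is any isomorphism, recursiveness of $(X,\theta^{-1})$ says that $(X,\theta)$ is initial. So $X\cong M$.

**For accessible $F$, condition 4 implies 3.** Let $F$ preserve $\lambda$-filtered colimits. Let $J$ be a fixed point of $s$, and let $X\to FX$ be an injection with $\mathrm{inh}(X)=J$. Form the chain
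$$X\to FX\to F^2X\to\cdots$$
up to stage $\lambda$, taking colimits at limit ordinals. All its members are inhabited exactly on $J$. Injections between such families split, so $F$ preserves them. Directed colimits of injections are injections, so by induction all connecting maps are injective.

Since $F$ preserves the colimit at $\lambda$, this stage is a family $Z\cong FZ$ with $\mathrm{inh}(Z)=J$ into which $X$ embeds. Taking $X=1_J$, condition 4 shows that $s$ has only one fixed point. Taking $X$ arbitrary, it gives the bound in condition 3. □

### C.2 Labelled Constructors

*Proof of Theorem 5.2.* For nonempty $K$, the functors $F$ and $K\times F$ have the same operator $s$. Moreover, $(k,t)$ and $t$ have the same supports.

Assume condition 2. For a full coalgebra $(C,c)$ and a full algebra $(A,a)$, the operator $h\mapsto a\circ Fh\circ c$ satisfies the hypothesis of Lemma 3.5. Lemma 3.1 then gives (R), and Theorem 5.1 gives (C). Since $K\times F$ also satisfies condition 2, we obtain condition 1.

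Assume condition 1. Taking $K=1$ shows that $F$ is grounded. Define $J_\alpha\subseteq U$ by starting from $\emptyset$ and taking unions at limits. At a successor step, add each $i\in U$ such that $X|J_\alpha$ supports all elements of $(FX)_i$ for every full $X$. Let $J$ be the set at which the chain stabilises. If $J=U$, the stages at which indices are added give the required function $r$.

Suppose $J\ne U$. For each $i\in U\setminus J$, there are a full family $Y^i$ and an element of $(FY^i)_i$ not supported by $Y^i|J$. Choose a nonempty set $K$ at least as large as every $Y^i$. Let $X$ be the full family with $X_i=K$ for all $i\in U$. Embedding $Y^i$ in $X$ and using Lemma 3.2(c), we obtain $t_i\in(FX)_i$ not supported by $X|J$. For $i\in J$, choose any $t_i\in(FX)_i$.

Put $G=K\times F$, and define a $G$-coalgebra on $X$ by $c_i(k)=(k,t_i)$. By condition 1, it has a solution $h$ in the initial $G$-algebra, which is full. The labels force $h$ to be injective.

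Choose $x\notin X|J$ for which $\mathrm{rk}(h(x))$ is least. The element $h(x)=Gh(c(x))$ is supported by the elements of smaller rank, and their preimage under $h$ lies in $X|J$. By Lemma 3.2(c), $X|J$ supports $c(x)$. This contradicts the choice of the $t_i$, so condition 2 holds.

Finally, suppose that $F$ preserves preimages and satisfies (C). Then $F$ is grounded, and we repeat this argument with $G=F$ and $c_i(k)=t_i$. Injectivity of $h$ was used only to pull back a support, which Lemma 3.3 now permits. So (C) implies condition 2, and the three properties are equivalent. □
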